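# Periodic orbits near a heteroclinic cycle: a short proof of Fusco's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fusco proved that a nondegenerate cycle of heteroclinic solutions of $u''=\nabla W(u)$ is shadowed by periodic solutions of every large period if and only if a sign attached to each well is the same at all the wells. We give a short, self-contained proof. Existence follows from one application of Schauder's theorem, which equalizes the mechanical energy at the midpoints between consecutive transitions. The same energy computation gives necessity. The proof needs fewer hypotheses than the original and gives a better error bound.

## 1. Introduction

### Setting

Let $W\in C^3(\mathbb R^m)$ and $F=\nabla W$, and consider
$$u''=F(u).\tag{1}$$
Let $(a_j)_{j\in\mathbb Z}$ and $(\bar u_j)_{j\in\mathbb Z}$ be $N$-periodic sequences with the following properties.

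**(A1)** $W(a_j)=0$, $F(a_j)=0$, and $A_j=F'(a_j)$ is positive definite. The map $\bar u_j$ is a nonconstant solution of (1) with $\bar u_j(-\infty)=a_j$ and $\bar u_j(+\infty)=a_{j+1}$.

**(A2)** The kernel of $L_j=-d^2/ds^2+F'(\bar u_j)$ in $W^{2,2}(\mathbb R;\mathbb R^m)$ is spanned by $\bar u_j'$.

By Lemma 1 below, the directions of arrival at $a_j$ and of departure from it,
$$z_j^+=\lim_{s\to+\infty}\frac{\bar u_{j-1}(s)-a_j}{|\bar u_{j-1}(s)-a_j|},\qquad z_j^-=\lim_{s\to-\infty}\frac{\bar u_j(s)-a_j}{|\bar u_j(s)-a_j|},$$
exist and are eigenvectors of $A_j$. Our last assumption is:

**(A3)** $\varsigma_j:=z_j^+\cdot z_j^-\neq0$ for every $j$.

Since $A_j$ is symmetric, $z_j^+$ and $z_j^-$ then belong to the same eigenvalue $\mu_j^2$, with $\mu_j>0$. This need not be the smallest eigenvalue. Put $S=\sum_{j=1}^N1/\mu_j$.

A *configuration* of period $T$ is an increasing sequence $(t_j)_{j\in\mathbb Z}$ with $t_{j+N}=t_j+T$. Its *gaps* are $\ell_j=t_j-t_{j-1}$, and its *superposition* is
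$$U(t)=a_j+\sum_{k<j}\big(\bar u_k(t-t_k)-a_{k+1}\big)+\sum_{k\ge j}\big(\bar u_k(t-t_k)-a_k\big).\tag{2}$$
The series converge by Lemma 1. The right side does not depend on $j$, so $U$ is $T$-periodic. For $t_j=\xi_jT$, it is the map $u^{T,\xi}$ of [F].

### Previous results

Fusco assumes (A1)–(A3) together with the following: $W$ is nonnegative, of class $C^4$, and has finitely many zeros; $a_j\ne a_{j+1}$; each $\bar u_j$ minimizes the action; and each $A_j$ has simple eigenvalues. In that setting (A3) says that $z_j^-=\pm z_j^+$, so $\varsigma_j=\pm1$.

**Theorem F** ([F, Theorem 1.1]). *Under these hypotheses, $\varsigma_1=\dots=\varsigma_N$ is necessary and sufficient for the existence, for all large $T$, of $T$-periodic solutions $u^T$ of (1) and configurations of period $T$, with $0\le t_1<\dots<t_N<T$, such that:*

*(i) As $T\to\infty$, $\ell_j/T\to1/(S\mu_j)$ and $u^T(t_j+\cdot)\to\bar u_j$ locally uniformly.*

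*(ii) For each $\delta>0$ there are $s_\delta,T_\delta$ such that $|u^T-a_j|<\delta$ on $(t_{j-1}+s_\delta,\,t_j-s_\delta)$ whenever $T\ge T_\delta$.*

*(iii) With $J(u)=\int_0^T\big(\frac12|u'|^2+W(u)\big)dt$, there are $k_0,K_0>0$ independent of $T$ such that*
$$\|u^T-U\|_{W^{1,2}(0,T)}+|J(u^T)-J(U)|\le K_0e^{-k_0T}e^{-T/(2S)}.$$

The proof in [F] is a Lyapunov–Schmidt reduction onto the exponentially small eigenvalues of the linearization at $U$. It is the only proof of the full statement that I know.

The sign condition itself is older. For homoclinic loops to a saddle with generic real eigenvalues, it goes back to Turaev and Shilnikov [TS] and Bolotin and Rabinowitz [BR]. Kaloshin and Zhang [KZ] treat two degrees of freedom, and Bolotin and Negrini [BN] treat chains asymptotic to a critical manifold with equal eigenvalues. These results rest on Shilnikov's lemma or related analysis of the passage near the saddle. They concern connections tangent to the leading eigendirections, a restriction that Theorem F does not make. For variational constructions of periodic orbits near a single heteroclinic connection, see [FGN].

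### What is new

The contribution is a short proof of the following statement, which contains Theorem F.

**Theorem.** *Assume (A1)–(A3).*

*(a) If the $\varsigma_j$ all have the same sign, then for every large $T$ there are a $T$-periodic solution $u$ of (1) and a configuration of period $T$, with $t_1=0$, such that*
$$|\mu_j\ell_j-T/S|\le C,\qquad \|u-U\|_{C^2(\mathbb R)}\le Ce^{-T/S},\tag{3}$$
*where $C$ is independent of $T$.*

*(b) Conversely, suppose that there is a sequence of configurations with $\min_j\ell_j\to\infty$, and solutions $u$ of (1) with the same periods, such that $\sup|u-U|\to0$. Then the $\varsigma_j$ all have the same sign.*

Thus minimality, simplicity of the eigenvalues of $A_j$ and the fourth derivative of $W$ are unnecessary. Any $k_0<1/(2S)$ works in (iii), and necessity requires no rate of convergence.

The idea is as follows. Midway between $t_{j-1}$ and $t_j$, the energy $\frac12|u'|^2-W(u)$ is, to leading order, a positive constant times $-\varsigma_je^{-\mu_j\ell_j}$. Conservation of energy therefore forces equal signs. Conversely, we solve (1) up to an extra force at each transition, directed along the motion, while choosing the gaps so that the midpoint energies agree. Each extra force then does no work, and so it vanishes.

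The table shows what replaces each part of the original proof.

| In [F] | Here |
|---|---|
| Small eigenvalues and spectral gap, imported from [BFK], and a refined eigenbasis (Prop. 2.1, Lemmas 2.9, 2.11) | One maximum-norm estimate (Lemma 3) |
| Expansion of the bifurcation function, and a linear relation among its components (Prop. 2.3, Thm. 2.5, Lemmas 2.6–2.8) | A second difference of $F$, and the energy at one point of each gap (Lemma 2) |
| A contraction with parameters, followed by Brouwer's theorem (Prop. 2.2, Thm. 2.10) | One fixed point (§3) |
| Asymptotics of the connections (Section 4) | Two paragraphs (Lemma 1) |

Several ingredients have precedents. The superposition (2) is taken from [F]. Vanderbauwhede and Fiedler [VF] used a first integral to remove the last obstruction in Lin's method [L]. Expressing the force on a layer as a difference of neighbouring energy levels is familiar from the scalar theory [CP, BS]. The compactness argument in Lemma 3 is standard in gluing constructions. No result from these papers is used, and we do not treat the parabolic results of [F].

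Besides Arzelà–Ascoli, we use two textbook theorems.

- *Fredholm alternative.* An injective compact perturbation of an isomorphism of Banach spaces is an isomorphism.
- *Schauder's theorem.* A continuous self-map of a nonempty closed convex subset of a Banach space, with relatively compact image, has a fixed point.

## 2. Three lemmas

### The tails

**Lemma 1.** *The following statements hold as $s\to+\infty$, and symmetrically as $s\to-\infty$.*

*(a) If $y$ is a bounded solution of $y''=B(s)y$ and $B(s)\to A_j$, then $y,y',y''$ decay exponentially.*

*(b) If a nonconstant solution $u$ of (1) tends to $a_j$, then $e^{\mu s}(u-a_j,u')\to(b,-\mu b)$ for some $\mu>0$ and $b\ne0$ with $A_jb=\mu^2b$.*

*Proof.* (a) For some $\gamma>0$ and all large $s$, we have $(|y|^2)''\ge2y\cdot By\ge\gamma^2|y|^2$. The maximum principle gives $|y|^2\le Ce^{-\gamma s}+\delta e^{\gamma s}$ for every $\delta>0$, with $C$ independent of $\delta$. So $y$ and $y''=By$ decay exponentially. The same follows for $y'$ from
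$$|y'(s)|\le2\max_{[s,s+1]}|y|+\max_{[s,s+1]}|y''|.\tag{4}$$

(b) Put $y=u-a_j$ and $Y=(y,y')$. Then $Y'=GY+O(|Y|^2)$, where $G(y,y')=(y',A_jy)$. The matrix $G$ has a basis of eigenvectors $(b,\lambda b)$, with $\lambda$ real and $A_jb=\lambda^2b$. Let
$$\mu=\sup\{\nu:\ Y=O(e^{-\nu s})\}.$$
Part (a), with $B=\int_0^1F'(a_j+\theta y)\,d\theta$, gives $\mu>0$. Also $\mu<\infty$, because $Y$ never vanishes and $|Y|'\ge-C|Y|$. Choose $\nu\in(\mu,2\mu)$ such that $-\nu$ is not an eigenvalue of $G$. In the eigenbasis, $Y_k'=\lambda_kY_k+O(e^{-\nu s})$. Integrate $(e^{-\lambda_ks}Y_k)'$ over $[s,\infty)$ if $\lambda_k>-\nu$, and over $[0,s]$ otherwise. This gives constants $\alpha_k$ with
$$Y_k=\alpha_ke^{\lambda_ks}+O(e^{-\nu s}).$$
By the definition of $\mu$, some $\alpha_k$ is nonzero, and the largest $\lambda_k$ with $\alpha_k\neq0$ equals $-\mu$. Hence $e^{\mu s}Y$ converges to an eigenvector of $G$ with eigenvalue $-\mu$. ∎

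By Lemma 1 and (A3), there are positive multiples $b_j^\pm$ of $z_j^\pm$ such that
$$\begin{aligned}e^{\mu_js}(\bar u_{j-1}-a_j,\ \bar u_{j-1}')&\to(b_j^+,\,-\mu_jb_j^+)&&(s\to+\infty),\\ e^{-\mu_js}(\bar u_j-a_j,\ \bar u_j')&\to(b_j^-,\ \mu_jb_j^-)&&(s\to-\infty).\end{aligned}\tag{5}$$
Define
$$\kappa_j=-2\mu_j^2\,b_j^+\cdot b_j^-.$$
This number is nonzero and has the sign of $-\varsigma_j$.

### The superposition and its energy

Given a configuration, put
$$\eta_j=e^{-\mu_j\ell_j},\qquad\eta=\max_j\eta_j.$$
We always take $\eta$ small, so in particular all $\ell_j>2$. Constants are independent of the configuration and of its period. The symbols $O$ and $o$ refer to $\eta\to0$, uniformly over configurations. Let $X^k$ be the space of $T$-periodic $C^k$ maps $\mathbb R\to\mathbb R^m$, with norm $\|v\|_k=\max_{i\le k}\sup|v^{(i)}|$.

On $[t_{j-1},t_j]$ write
$$U=a_j+p+q+r,\qquad p=\bar u_{j-1}(t-t_{j-1})-a_j,\qquad q=\bar u_j(t-t_j)-a_j.$$
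On this interval,
$$|p|\le Ce^{-\mu_j(t-t_{j-1})},\qquad|q|\le Ce^{-\mu_j(t_j-t)},\qquad|r|\le C\eta,\tag{6}$$
and the same bounds hold for the first two derivatives. For $p$ and $q$ this follows from (5) and (1). The remainder $r$ consists of the terms of (2) with $k>j$ or $k<j-1$.

- If $k>j$, then $t_k-t\ge\ell_k+(k-j-1)$, so the term is $O(\eta_ke^{-\mu_k(k-j-1)})$.
- If $k<j-1$, then $t-t_k\ge\ell_{k+1}+(j-k-2)$, so the term is $O(\eta_{k+1}e^{-\mu_{k+1}(j-k-2)})$.

Summing the geometric series proves (6). Applying (6) on both sides of $t_j$ gives
$$U(t_j+\cdot)=\bar u_j+O(\eta)\quad\text{in }C^2\text{ on each fixed bounded interval.}\tag{7}$$

For $u\in X^1$, let $E_j(u)$ be the value of the energy $\frac12|u'|^2-W(u)$ at the midpoint $\hat t_j=(t_{j-1}+t_j)/2$.

**Lemma 2.** *(a) The residual $R=U''-F(U)$ satisfies $\|R\|_0\le C\eta$.*

*(b) For each fixed $K$, uniformly for $\|v\|_1\le K\eta$,*
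$$E_j(U+v)=\kappa_j\eta_j+o(\eta).$$

*Proof.* (a) On $[t_{j-1},t_j]$, equation (1), the bound on $r$ and $F(a_j)=0$ give
$$R=F(a_j+p)+F(a_j+q)-F(a_j+p+q)-F(a_j)+O(\eta).$$
Since $F\in C^2$, this second difference is $O(|p||q|)$. By (6), $|p||q|\le C\eta_j$.

(b) Let $u=U+v$. By (5) and (6), at $\hat t_j$ we have
$$u-a_j=\sqrt{\eta_j}\,(b_j^-+b_j^+)+o(\sqrt\eta),\qquad u'=\mu_j\sqrt{\eta_j}\,(b_j^--b_j^+)+o(\sqrt\eta).$$
Since $W(a_j+y)=\frac12y\cdot A_jy+O(|y|^3)$ and $A_jb_j^\pm=\mu_j^2b_j^\pm$,
$$E_j(u)=\tfrac12\mu_j^2\eta_j\big(|b_j^--b_j^+|^2-|b_j^-+b_j^+|^2\big)+o(\eta)=\kappa_j\eta_j+o(\eta).\qquad∎$$

### The linear estimate

Put
$$\psi_j(s)=\max(1-|s|,0)\,\bar u_j'(s),\qquad\beta_j=\int_{\mathbb R}\psi_j\cdot\bar u_j'\,ds.$$
Then $\beta_j>0$, because a nonconstant solution of (1) is not constant on any interval. For $T$-periodic $v$, define
$$c_j(v)=\int_{\mathbb R}v(t)\cdot\psi_j(t-t_j)\,dt,\qquad Pv=\sum_{j\in\mathbb Z}c_j(v)\,\psi_j(\cdot-t_j),$$
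$$\mathcal Lv=-v''+F'(U)v+Pv.$$
The terms of $Pv$ have disjoint supports, so $\|Pv\|_0\le C\|v\|_0$.

**Lemma 3.** *For small $\eta$, the operator $\mathcal L:X^2\to X^0$ is invertible, and $\|v\|_2\le C\|\mathcal Lv\|_0$.*

*Proof.* The operator $\mathcal L$ is a compact perturbation of the isomorphism $v\mapsto-v''+v$. By (4), $\|v\|_2\le C(\|\mathcal Lv\|_0+\|v\|_0)$. So it suffices to prove $\|v\|_0\le C\|\mathcal Lv\|_0$.

If this fails, there is a sequence of configurations with $\eta\to0$, together with maps $v$ and points $\tau\in[t_0,t_N]$, such that
$$\|v\|_0=|v(\tau)|=1,\qquad\|\mathcal Lv\|_0\to0.$$
Along a subsequence, one of two cases occurs.

*Case 1: $\min_j|\tau-t_j|\to\infty$.* Then $Pv(\tau)=0$, and by (6) the matrices $F'(U(\tau))$ are eventually uniformly positive definite. Also $v\cdot v''\le0$ at $\tau$, where $|v|^2$ is maximal. So $v\cdot\mathcal Lv$ at $\tau$ is bounded below by a positive constant, a contradiction.

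*Case 2: $\tau-t_j$ is bounded for some fixed $j$.* Since $\|v\|_2$ is bounded, a subsequence of $v(t_j+\cdot)$ converges in $C^1_{\rm loc}$ to some $w\not\equiv0$, with $w$ and $w'$ bounded. By (7),
$$L_jw+c\,\psi_j=0,\qquad c=\int_{\mathbb R}w\cdot\psi_j.$$
Multiply by $\bar u_j'$ and integrate by parts. Since $L_j\bar u_j'=0$ and $\bar u_j',\bar u_j''$ decay exponentially, we get $c\beta_j=0$. So $c=0$ and $L_jw=0$. By Lemma 1(a), $w\in W^{2,2}$, and (A2) gives $w=\alpha\bar u_j'$ for some $\alpha\in\mathbb R$. Then $0=c=\alpha\beta_j$, so $w\equiv0$, a contradiction. ∎

Finally, put $Q(v)=F(U+v)-F(U)-F'(U)v$. Then $\|Q(v)\|_0\le C\|v\|_0^2$ when $\|v\|_0\le1$. For $u=U+v$ we have the identity
$$u''-F(u)=Pv+\big(R-Q(v)-\mathcal Lv\big).\tag{8}$$

## 3. Existence: proof of part (a)

Fix a large $T$, and put $\varepsilon=e^{-T/S}$ and $M=1+\max_{j,k}\log|\kappa_j/\kappa_k|$. A configuration with $t_1=0$ is determined by its gaps. We let these range over the nonempty compact convex set
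$$D=\Big\{\ell\in\mathbb R^N:\ \sum_j\ell_j=T,\quad|\mu_j\ell_j-\mu_k\ell_k|\le M\ \text{ for all }j,k\Big\}.$$
The number $T/S$ is the average of the $\mu_k\ell_k$ with weights $1/(S\mu_k)$. Hence, on $D$,
$$|\mu_j\ell_j-T/S|\le M,\qquad e^{-M}\varepsilon\le\eta_j\le e^M\varepsilon.\tag{9}$$
By Lemmas 2(a) and 3, there is $C_0$ independent of $T$ such that
$$\|\mathcal L^{-1}(R-Q(v))\|_2\le C_0(\varepsilon+\|v\|_0^2)\qquad(\ell\in D,\ \|v\|_0\le1).\tag{10}$$
Let $V=\{v\in X^1:\|v\|_1\le2C_0\varepsilon\}$. By Lemma 2(b) and (9), uniformly on $D\times V$ as $T\to\infty$,
$$E_j(U+v)=\kappa_je^{-\mu_j\ell_j}\,(1+o(1)).\tag{11}$$
In particular, $E_j(U+v)$ is nonzero and has the sign of $\kappa_j$.

**The fixed point.** Define $\Phi(\ell,v)=(\tilde\ell,\tilde v)$ on $D\times V$ by
$$\tilde v=\mathcal L^{-1}(R-Q(v)),\qquad\mu_j\tilde\ell_j=\mu_j\ell_j+\log|E_j(U+v)|-\lambda,$$
where $\lambda=\lambda(\ell,v)$ is the unique number for which $\sum_j\tilde\ell_j=T$.

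For large $T$, (10) gives $\|\tilde v\|_2\le2C_0\varepsilon$. Also, (11) gives $\mu_j\tilde\ell_j=\log|\kappa_j|-\lambda+o(1)$, so $\tilde\ell\in D$ by the choice of $M$. Thus $\Phi$ maps $D\times V$ into itself. Its image is relatively compact, because $X^2$ embeds compactly in $X^1$.

The map $\Phi$ is continuous. Indeed, $U\in X^2$ depends continuously on $\ell$, since (2) converges in $C^2([0,T])$ uniformly on $D$. The operator $P$ depends continuously on $\ell$ in operator norm, since each $\psi_j$ is continuous with compact support. Hence so do $\mathcal L$ and $\mathcal L^{-1}$.

By Schauder's theorem, $\Phi$ has a fixed point $(\ell,v)$. Put $u=U+v$. The estimates (3) follow from (9) and $\|v\|_2\le2C_0\varepsilon$.

**The fixed point solves (1).** By (8), the fixed point equations say that
$$u''-F(u)=Pv,\qquad|E_j(u)|=e^\lambda\quad\text{for all }j.$$
The $\kappa_j$ have a common sign by hypothesis, so the $E_j(u)$ are all equal. The derivative of the energy is $u'\cdot(u''-F(u))=u'\cdot Pv$. Integrating from $\hat t_j$ to $\hat t_{j+1}$ and using (7), we obtain
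$$0=E_{j+1}(u)-E_j(u)=c_j(v)\int_{-1}^1u'(t_j+s)\cdot\psi_j(s)\,ds=c_j(v)\,\big(\beta_j+O(\varepsilon)\big).$$
Hence every $c_j(v)$ vanishes, $Pv=0$, and $u$ solves (1). ∎

## 4. Necessity: proof of part (b)

We first adjust the configurations slightly. By (7) and $\|u-U\|_0\to0$, the continuous functions
$$g_j(\sigma)=\int_{\mathbb R}\big(u(t_j+\sigma+s)-\bar u_j(s)\big)\cdot\psi_j(s)\,ds$$
converge locally uniformly to $\int(\bar u_j(\sigma+s)-\bar u_j(s))\cdot\psi_j(s)\,ds$. This limit vanishes at $\sigma=0$ and has derivative $\beta_j>0$ there. So $g_j$ has a zero $\sigma_j\to0$, which we choose $N$-periodic in $j$.

Replace $t_j$ by $t_j+\sigma_j$. This changes $U$ by $o(1)$ uniformly, because $\sum_k|\bar u_k'(t-t_k)|\le C$. For the new configuration, $v=u-U$ therefore still satisfies $\|v\|_0\to0$. In addition, $c_j(v)=O(\eta)$ by (7) and the choice of $\sigma_j$.

Since $u$ solves (1), identity (8) reads $\mathcal Lv=Pv+R-Q(v)$. Lemmas 2(a) and 3 give $\|v\|_2\le C(\eta+\|v\|_0^2)$, and hence $\|v\|_2=O(\eta)$. By Lemma 2(b), the conserved energy $E$ of $u$ satisfies
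$$E=\kappa_j\eta_j+o(\eta)\qquad\text{for every }j.$$
Taking $j$ with $\eta_j=\eta$ shows that $|E|\ge c\eta$ for some $c>0$. Therefore $\kappa_j\eta_j/E\to1$ for every $j$. So the $\kappa_j$, and with them the $\varsigma_j$, all have the same sign. ∎

## 5. Deduction of Theorem F

Under Fusco's hypotheses, (A1)–(A3) hold and $\varsigma_j=\pm1$. So the $\varsigma_j$ have the same sign exactly when they are equal.

*Sufficiency.* Let $u^T$ be the solution from part (a). Property (i) follows from (3) and (7). By (3), (6) and (9), on $[t_{j-1},t_j]$,
$$|u^T(t)-a_j|\le C\big(e^{-\mu_j(t-t_{j-1})}+e^{-\mu_j(t_j-t)}+e^{-T/S}\big),$$
which gives (ii). Since $U$ and $U'$ are uniformly bounded, (3) also gives
$$\|u^T-U\|_{W^{1,2}(0,T)}+|J(u^T)-J(U)|\le CTe^{-T/S}.$$
This is (iii), for any $k_0\in(0,1/(2S))$.

*Necessity.* Suppose that a family satisfies (i) and (ii). By (i), all the gaps tend to infinity. By (7) and (6), $U$ also has the local limits in (i) and the property (ii). Hence $\sup|u^T-U|\to0$, and part (b) applies. Property (iii) is not needed. ∎
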